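# The maximum number of bases of a matroid with no $(t+2)$-point line minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t\ge 2$ be an integer and let $q$ be the largest prime power at most $t$. We prove that, in every sufficiently large rank, projective geometries over $\mathrm{GF}(q)$ uniquely maximise the basis density among matroids with no $U_{2,t+2}$-minor. Van der Pol, Walsh and Wigal proved the bound when $t$ is a prime power and conjectured it for all $t$.

## 1. Introduction

Let $\mathrm{ex}_{\mathsf M}(n,r,U_{2,t+2})$ be the maximum number of bases of an $n$-element rank-$r$ matroid with no $U_{2,t+2}$-minor. Let $\pi_{\mathsf M}(r,U_{2,t+2})$ be the limit of this number divided by $\binom nr$ as $n\to\infty$. Throughout, $q$ is the largest prime power at most $t$, and
$$[r]=\frac{q^r-1}{q-1},\qquad \lambda_r=\frac{\prod_{i=1}^r(1-q^{-i})}{(1-q^{-r})^r},\qquad \beta=\prod_{i\ge1}(1-q^{-i}).$$
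Thus $\lambda_r$ is the probability that $r$ uniformly random points of $\mathrm{PG}(r-1,q)$ form a basis.

**Previous results.** The construction of Ellis, Ivan and Leader [2] gives $\pi_{\mathsf M}(r,U_{2,t+2})\ge\lambda_r$. The main theorem of van der Pol, Walsh and Wigal [1] is that this is sharp when $t=q$. For other $t$, their results give
$$\prod_{i\ge1}(1-q^{-i})\le\lim_{r\to\infty}\pi_{\mathsf M}(r,U_{2,t+2})\le\prod_{i\ge1}(1-t^{-i}).$$
They also proved $\pi_{\mathsf M}(r,U_{2,t+2})\le\lambda_r+O_r(t^{-1.475})$ for large $t$, and conjectured that the $\mathrm{GF}(q)$ bound holds exactly in large rank [1, Conjecture 4.9]. Pejić [7] has since determined the order of magnitude of $1-\lim_r\pi_{\mathsf M}(r,U_{s,t})$ for fixed $s\ge3$. To my knowledge, even the limit displayed above was not known for any $t$ that is not a prime power.

**New results.** We prove the conjecture and determine the cases of equality.

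**Theorem 1.** *For every $t\ge2$ there is $r_0$ with the following property. Let $M$ be a matroid of rank $r\ge r_0$ with no $U_{2,t+2}$-minor, and let $\mu$ be a probability measure on $E(M)$. Then $r$ independent samples from $\mu$ form a basis with probability at most $\lambda_r$. Equality holds if and only if $\mathrm{si}(M)\cong\mathrm{PG}(r-1,q)$ and every parallel class has mass $1/[r]$.*

Taking $\mu$ uniform gives the following.

**Corollary 2.** *For $t\ge2$ and $n\ge r\ge r_0$ we have $\mathrm{ex}_{\mathsf M}(n,r,U_{2,t+2})\le\lambda_rn^r/r!$, with equality exactly when $[r]$ divides $n$. Hence $\pi_{\mathsf M}(r,U_{2,t+2})=\lambda_r$ for $r\ge r_0$, and*
$$\lim_{r\to\infty}\pi_{\mathsf M}(r,U_{2,t+2})=\prod_{i\ge1}(1-q^{-i}).$$

For example, the limit for $U_{2,8}$ is $0.7603\ldots$, whereas the previous upper bound was $0.8056\ldots$. Some condition on the rank is necessary, since $U_{2,t+1}$ beats $\mathrm{PG}(1,q)$ when $t>q$. Our proof uses compactness and gives no explicit $r_0$.

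**Outline.** Contract random elements one at a time. By a theorem of Geelen and Nelson, the induction of [1] works with $q$ in place of $t$ down to some fixed rank $k$. So any gain over $\lambda_r$ is at most the probability $d$ that the rank-$k$ contraction has a $U_{2,q+2}$-minor. We study matroids that nearly maximise the ratio of the gain to $d$.

Section 4 shows that a large projective geometry restriction forces a loss of order $d$. Section 5 finds such a restriction, provided that the parallel classes of random contractions have exponentially small mass. Sections 6 and 7 prove that they do.

## 2. Preliminaries

Let $\mathcal U$ be the class of matroids with no $U_{2,t+2}$-minor. All matroids below are in $\mathcal U$. A *point* is a parallel class, and $\mathrm{pt}(M)$ is the number of points. The letters $C,c$ denote positive constants that depend only on $t$ and may change from line to line. We have
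$$\lambda_j=\lambda_{j-1}(1-1/[j])^{j-1},\qquad 0\le\lambda_j-\beta\le Cjq^{-j}.$$

We use five known results.

* **(K)** A rank-$j$ matroid in $\mathcal U$ has at most $(t^j-1)/(t-1)\le t^j$ points [3].
* **(GN)** For large $j$, a rank-$j$ matroid in $\mathcal U$ has at most $[j]$ points, with equality only if it simplifies to $\mathrm{PG}(j-1,q)$ [4, Theorem 1.2 and Corollary 4.2].
* **(GK)** For every $n$ there is $A$ such that every rank-$j$ matroid in $\mathcal U$ with more than $j^A$ points has a $\mathrm{PG}(n-1,p)$-minor for some prime power $p$ [5, Theorem 1.1].
* **(BH)** Let $\mu,\sigma$ be probability measures on a rank-$j$ matroid. Let $p_i$ be the probability that $i$ samples from $\sigma$ and $j-i$ samples from $\mu$ form a basis. Then $(p_i)$ is log-concave with no internal zeros. This holds because the basis generating polynomial is Lorentzian [6].
* **(PWW)** In a rank-$j$ matroid with no $U_{2,q+2}$-minor, $j$ samples from any probability measure form a basis with probability at most $\lambda_j$ [1, Theorem 4.4].

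Fix $k>t^2(t+1)^2+1$ such that (GN) holds for all $j\ge k$. Call a matroid *wild* if it has a $U_{2,q+2}$-minor.

**Lemma 3.** *A wild matroid $M$ of rank $r\ge k$ has at most $[r]-\xi q^r$ points, where $\xi=q^{-4k}$.*

*Proof.* For $r\le4k$ this follows from (GN). Let $r>4k$, take $M$ simple, and use induction. If every line has at most $q+1$ points, choose $e$ with $M/e$ wild. Then $|M|\le1+q\,\mathrm{pt}(M/e)\le[r]-\xi q^r$.

Now let $\ell$ be a line with at least $q+2$ points, and suppose $|M|>[r]-\xi q^r$. We build flats $F_{r-k}\subset\dots\subset F_k$ skew to $\ell$, with $F_i$ of corank $i$, starting from any such $F_{r-k}$.

Given $F_i$, more than $[r]-[r-i+2]-\xi q^r$ elements lie outside $\mathrm{cl}(F_i\cup\ell)$. They lie in at most $[i]-q-1=q^2[i-2]$ points of $M/F_i$. One of these points therefore has at least $(1-\xi q)q^{r-i}$ elements, and we add it to obtain $F_{i-1}$.

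It follows that $|F_k|\ge(1-\xi q)([r-k]-[k])$. By (GN), each point of $M/F_k$ has at most $q^{r-k}+[k]+\xi q[r-k]$ elements. Since $M/F_k$ is wild, it has at most $[k]-1$ points. Using $|F_k|\le[r-k]$, we get
$$|M|\le[r]-q^{r-k}+q^{2k}+\xi q^{r+1}\le[r]-\xi q^r,$$
a contradiction. ∎

The next lemma is a quantitative form of the induction step in [1].

**Lemma 4.** *Let $j>k$, $0\le b\le j-1$ and $\alpha=1/[j]$. If $a_1,\dots,a_N\ge0$ have sum $1$ and $N\le[j]$, then*
$$1-\sum_ia_i\Big(\frac{1-a_i}{1-\alpha}\Big)^b\ge b\alpha(1-N\alpha)+\frac14\sum_i|a_i-\alpha|\min(1,b|a_i-\alpha|).$$

*Proof.* Put $\rho=b\alpha/(1-\alpha)\le1/2$. For $a\in[0,1]$ put $y=b(a-\alpha)/(1-\alpha)\ge-1/2$. Then $w:=((1-a)/(1-\alpha))^b\le e^{-y}\le1/(1+y)$, so
$$a(1-w)\ge\frac{ay}{1+y}=\rho(a-\alpha)+(1-\rho)\frac{(a-\alpha)y}{1+y}.$$
Sum over $a=a_i$ and use $|y|/(1+y)\ge\frac12\min(1,|y|)$. ∎

## 3. Random contraction

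From now on each matroid carries a probability measure, called $\mu$ unless stated otherwise. Contraction keeps the ground set and the measure, so contracted elements become loops. A tuple with a repeated entry counts as dependent. If $T$ is a dependent tuple, we call $M/T$ *void*. A void matroid is not wild, and the quantities $P,m_j,d$ defined next are zero for it.

Let $M$ have rank $r$, and let $s_r,s_{r-1},\dots$ be independent samples from $\mu$. Put
$$U_j=(s_r,\dots,s_{j+1}),\qquad M_j=M/U_j.$$
We call $j$ the *level* of $U_j$. Let $P(M)$ be the probability that $r$ samples form a basis, and put
$$m_j(M)=\mathbf P(M_j\text{ is wild}),\qquad d(M)=m_k(M).$$
Both $P(M_j)$ and $d(M_j)$ are martingales as $j$ decreases to $k$.

For $r\ge k$, let $\kappa_r$ be the least nonnegative constant such that $P\le\lambda_r+\kappa_rd$ for all rank-$r$ matroids and measures, or $\infty$ if there is none. By (PWW), $\kappa_k\le1$. Our goal is to show that $\kappa_r=0$ for large $r$.

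If the loops have mass $x$ and $\kappa_r<\infty$, then conditioning $\mu$ on the non-loops gives
$$P(M)\le\lambda_r(1-x)^r+\kappa_rd(M).\tag{1}$$

**Lemma 5.** *Let $k<J\le r$ with $\kappa_{J-1}<\infty$, and put $\Lambda=\lambda_r+\kappa_{J-1}d(M)-P(M)$.*

*(a) $\sum_{j=J}^r jq^{-j}m_j(M)\le C\Lambda$.*

*(b) Suppose $q>2$ and $J$ is large in terms of $t$. For $J\le j\le r$ and $y=\mu(\mathrm{cl}\,U_j)$,*
$$\mathbf E\big[\mathbf 1_{y>2^{-J}}\max(y,\mathbf 1_{U_j\text{ dependent}})\big]\le C\Lambda.$$

*(c) $\mathbf P(U_k\text{ is independent})\le\prod_{i>k}(1-q^{-i})+Crq^{-r}$.*

*Proof.* Parts (a) and (b) are trivial if $P(M)=0$, and the probability in (c) is continuous in $\mu$. So we may assume that the support of $\mu$ spans $M$.

Let $G_r\subset G_{r-1}\subset\dots\subset G_0$ be the distinct closures of the initial segments of an infinite sequence of samples, so that $G_j$ has corank $j$. Put
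$$x_j=\mu(G_j),\qquad a_j=\frac{x_{j-1}-x_j}{1-x_j}.$$
Given $G_j$, the next flat is obtained by adding a point of $M/G_j$ chosen proportionally to its mass. We always have $\mathrm{cl}\,U_i\subseteq G_i$. Given the whole chain, $U_i$ is independent with probability $\prod_{j>i}(1-x_j)$, and in that case it spans $G_i$.

Define
$$w_j=\Big(\frac{1-a_j}{1-1/[j]}\Big)^{j-1},\qquad W_i=(1-x_r)^r\prod_{j>i}w_j.$$
Applying (1) to $M_{J-1}$ gives
$$P(M)-\kappa_{J-1}d(M)\le\lambda_{J-1}\mathbf E\Big[(1-x_{J-1})^{J-1}\prod_{j\ge J}(1-x_j)\Big]=\lambda_r\mathbf EW_{J-1}.$$
Next put
$$Z_j=ja_j\mathbf 1_{a_j>2/[j]}+jq^{-j}\mathbf 1_{M/G_j\text{ wild}},\qquad Z=rx_r+\sum_{j\ge J}Z_j.$$
By (GN) and Lemmas 3 and 4, $\mathbf E[1-w_j\mid G_j]\ge c\,\mathbf E[\min(1,Z_j)\mid G_j]$. As long as $rx_r+\sum_{i>j}Z_i\le1$, we have
$$W_j\ge\exp\Big(-2rx_r-2\sum_{i>j}ia_i\Big)\ge c.$$
Therefore
$$\Lambda/\lambda_r\ge1-\mathbf EW_{J-1}=1-(1-x_r)^r+\sum_{j\ge J}\mathbf E[W_j(1-w_j)]\ge c\,\mathbf E\min(1,Z).$$
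Since $\sum_{j\ge J}jq^{-j}\le1$, this proves (a).

For (b), note that $\sum_{i\ge J}x_i\le rx_r+\sum_{i>J}(i-J)a_i\le Z+Cq^{-J}$. If $J$ is large and $x_J>2^{-J}$, this sum is therefore at most $2Z$. Given the chain, the variable in (b) has expectation at most
$$\mathbf 1_{x_J>2^{-J}}\min\Big(1,\sum_{i\ge J}x_i\Big)\le2\min(1,Z).$$

For (c), Lemma 4 with $b=j-k-1$ gives
$$\mathbf P(U_k\text{ is independent})\le\mathbf E\prod_{j>k}(1-a_j)^{j-k-1}\le\prod_{j=k+1}^r\Big(1-\frac1{[j]}\Big)^{j-k-1}=\frac{\prod_{i=k+1}^r(1-q^{-i})}{(1-q^{-r})^{r-k}}.\quad∎$$

Part (a) shows that $\Lambda\ge0$, so $1\ge\kappa_k\ge\kappa_{k+1}\ge\cdots$. Put
$$\kappa=\lim_r\kappa_r,\qquad\eta_J=\kappa_{J-1}-\kappa,\qquad\Delta(M)=\lambda_r+\kappa_rd(M)-P(M)\ge0.$$
Then $\eta_J\to0$ and $\Lambda\le\Delta(M)+\eta_Jd(M)$. In particular,
$$\sum_{j\ge J}jq^{-j}m_j(M)\le C\big(\Delta(M)+\eta_Jd(M)\big).\tag{2}$$

Call $M$ *$\varepsilon$-tight* if $d(M)>0$ and $\Delta(M)\le\varepsilon d(M)$. This implies $P(M)\ge\beta-\varepsilon d(M)$. If $M$ is $1$-tight, then (2) gives, for $j\ge k$ and every tuple $T$ of length at most $r-k$,
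$$m_j(M)\le Cq^jd(M),\qquad d(M/T)\le m_{k+|T|}(M)\le Cq^{|T|}d(M).\tag{3}$$

An *extremal sequence* is a sequence of matroids with measures such that $r\to\infty$, $d>0$ and $\Delta=o(d)$. We suppress its index, and $o(\cdot)$ refers to the limit along the sequence with other parameters fixed. By (2) with $J=r$, an extremal sequence satisfies
$$rq^{-r}=o(d),\qquad P=\beta+\kappa d+o(d).\tag{4}$$
We will show that no extremal sequence exists.

**Lemma 6.** *Let $k<J\le r$, let $T$ be a tuple of length less than $J$, and let $\tau\in[J,r]$ be a stopping level for $M_r,M_{r-1},\dots$. Then*
$$P(M/T)-\beta\le Cq^{|T|}\big(\Delta(M)+\eta_Jd(M)+rq^{-r}\big)+\mathbf E\big[P(M_\tau/T)-\beta;\ M_\tau\text{ wild}\big].$$
*If $M$ is wild, the term $rq^{-r}$ can be omitted.*

*Proof.* Stop the martingale $P(M_j/T)$ at $\tau$ or at the first level where $M_j$ is not wild, whichever comes first. If $M_j$ is not wild, (PWW) gives $P(M_j/T)\le\beta+Cq^{|T|}jq^{-j}$. For $j<r$, the probability that $j$ is the first such level is at most $m_{j+1}(M)$. Now apply (2). ∎

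When $d(M)>0$, let $\mathbf Q$ be the law of $s_r,\dots,s_{k+1}$ conditioned on $M_k$ being wild. These samples are exchangeable under $\mathbf Q$. The tuple $U_j$ has density $d(M_j)/d(M)$ with respect to $\mathbf P$. Given $U_j$, the sample $s_j$ has density $d(M_j/s)/d(M_j)$ with respect to $\mu$. By (3), this last density is at most $C$ whenever $M_j$ is $1$-tight.

Tightness passes to typical contractions:
$$\mathbf Q(\text{some }M_j\text{ with }j\ge J\text{ is not }\varepsilon\text{-tight})\le\frac C\varepsilon\Big(\frac{\Delta(M)}{d(M)}+\eta_J\Big).\tag{5}$$
Indeed, let $\tau$ be the first such level, or $J$ if there is none. Lemma 6 with $T$ empty, together with (2), gives
$$\mathbf E[\Delta(M_\tau);\ M_\tau\text{ wild}]\le C(\Delta+\eta_Jd)+\kappa_Jd+\beta-P\le C(\Delta+\eta_Jd),$$
where $\Delta,d,P$ are evaluated at $M$. Markov's inequality now gives (5).

## 4. Projective geometries force a loss

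**Lemma 7.** *Let $R\in\mathcal U$ be a rank-$k$ matroid whose ground set is a finite vector space $V$ and whose flats are all subspaces. If a flat $G$ covers a flat $F$, then $|G|\le q|F|$.*

*Proof.* The index $|G|/|F|$ is a prime power, so it suffices to bound it by $t$. Let $A$ be a linear complement of $F$ in $G$.

Suppose first that $G\ne V$, and take $z\notin G$. The vectors $z+a$, for $a\in A$, are pairwise non-parallel in $R/F$. Otherwise some $\mathrm{cl}(F\cup\{z+a\})$ would contain a nonzero vector of $A$, and would therefore equal $G$. Together with the point $G\setminus F$, these vectors give $|A|+1$ collinear points. Hence $|A|\le t$.

Now let $G=V$. Take a corank-$2$ flat inside $F$. At most $t+1$ hyperplanes contain it, and they cover $V$. By the first case, $|A|\le t(t+1)$.

Let $W$ be the linear span of a matroid basis of $F$. It has dimension $k-1$, and each of its subspaces has rank equal to its dimension. For $b\in A\setminus\{0\}$, the function
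$$\nu_b(X)=\dim X-r_{R/b}(X)$$
is nonnegative, monotone and supermodular on subspaces. For $a\in A\setminus\{0\}$ we have $\nu_b(W)=0$ and $\nu_b(W+\langle a\rangle)=1$. So the subspaces of $W+\langle a\rangle$ with $\nu_b=1$ are closed under intersection. The smallest of them is not contained in $W$, and hence contains a vector $a+w_{a,b}$ with $w_{a,b}\in W$.

Since $k-1>|A|^2$, some codimension-one subspace $W'$ of $W$ contains every $w_{a,b}$. Take $z\in W\setminus W'$. For $a\neq 0$, the subspace $W'+\langle z+a\rangle$ does not contain $a+w_{a,b}$, so it has $\nu_b=0$. For $a=0$ it equals $W$, and again $\nu_b=0$.

Thus $\{z+a,b\}$ is a basis of the rank-$2$ matroid $R/W'$ for all $a\in A$ and $b\in A\setminus\{0\}$. Taking $b=a'-a$ shows that $z+a$ and $z+a'$ are non-parallel when $a\ne a'$. So $R/W'$ has at least $|A|+1$ points, and $|A|\le t$. ∎

**Proposition 8.** *There are $n_0$ and $\varepsilon_0>0$ such that the following holds. If $N$ is $\varepsilon_0$-tight and has a restriction $L\cong\mathrm{PG}(n_0-1,p)$ for some prime power $p$, then $N/T$ is not $\varepsilon_0$-tight for some independent $k$-tuple $T$ of $L$.*

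*Proof.* Represent $L$ by all the vectors of $V=\mathrm{GF}(p)^{n_0}$, with $0$ as a loop, and let $T$ be uniform in $V^k$. If $N_k$ is not void, it induces a matroid $R$ on $V$ whose flats are subspaces.

If $r(R)<k$, then $T$ is never a basis of $N_k$. Otherwise, by Lemma 7, each corank-$i$ flat of $R$ has density at least $q^{-i}$ in $V$. So $T$ is a basis with probability at most $(1-y)\prod_{i<k}(1-q^{-i})$, where $y$ is the density of the loops.

Here $1/y$ is an integer at most $q^k$. If it equals $q^k$, then every index in Lemma 7 equals $q$. In that case $R$ has $[k]$ points, so $N_k$ is not wild, by Lemma 3. In all cases, then, $T$ is a basis of $N_k$ with probability at most
$$\prod_{i\le k}(1-q^{-i})-c\,\mathbf 1_{N_k\text{ wild}}.$$

From now on condition $T$ to be independent in $L$. This changes probabilities by at most $C2^{-n_0}$. For $k<J\le n_0$, Lemma 5(c) gives
$$\mathbf E_TP(N_J/T)\le\beta+CJq^{-J}+C2^{-n_0}-c\,d(N_J).$$
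By Lemma 6 with $\tau=J$, together with (2) and (3),
$$\mathbf E_TP(N/T)-\beta\le\big(C\varepsilon_0+C\eta_J+Cq^J2^{-n_0}-c\big)d(N).$$
If every $N/T$ were $\varepsilon_0$-tight, the left side would be at least $-C\varepsilon_0d(N)$, by (3). This is impossible if we choose $J$ large, then $n_0$ large and $\varepsilon_0$ small. ∎

## 5. Finding a projective geometry

For a non-loop $z$ of $M_j$, let $\mu_j(z)$ be the mass of its point in $M_j$. Call an extremal sequence *diffuse* if there is $\gamma\in(0,1)$ such that
$$\liminf_{j\to\infty}\ \limsup\ \mathbf Q\big(\mu_j(s_j)>\gamma^j\big)=0,$$
where the inner limit is taken along the sequence.

**Proposition 9.** *There is no diffuse extremal sequence.*

*Proof.* Suppose there is one. All probabilities and expectations in this proof are under $\mathbf Q$.

Put $b=\frac13\log(1/\gamma)$ and fix $m$ with $\log t\le b(m+1)/4$. By (GK), we can fix $n$ such that $\log t\le bn/4$ and every matroid in $\mathcal U$ of rank at most $n+1$ with at least $e^{bn/2}$ points has a rank-$n_0$ projective geometry minor.

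*Step 1: choosing a level.* Let $z_i=s_{k+i}$ for $1\le i\le m$. For $K\ge k+m$ put
$$\zeta_K=-\log\max_i\mu_K(z_i).$$
By (3), $\mathbf Q(\mu_K(z_i)\le y)\le[K]\,y\,m_K/d\le Cq^{2K}y$. So we may pass to a subsequence along which each $\mathbf E\zeta_K$ tends to a finite limit $e_K$.

The sequence $e_K$ is nondecreasing. By diffuseness and exchangeability, $e_K\ge\frac32bK$ for infinitely many $K$. Hence $e_{K+n}-e_K>bn$ for infinitely many $K$. We may therefore let $K\to\infty$ slowly along the sequence while keeping $\mathbf E(\zeta_{K+n}-\zeta_K)\ge bn$.

*Step 2: a random flat.* Put $N=M_{K+n}$ and $B_i=(z_i,s_{K+1},\dots,s_{K+n})$. Let $L_i$ be the set of points of $N$ spanned by $B_i$. Let $z$ be the first $z_i$ that maximises $\mu_K(z_i)$, and let $B,L$ be the corresponding $B_i,L_i$. By (K), $|L|\le t^{n+1}$.

The point of $z$ in $M_K$ is a union of points of $L$. Let $\pi$ be the probability vector proportional to their masses. Given $U_K$ and the points of $z_1,\dots,z_m$ in $M_K$, the point of $z$ in $N$ has law $\pi$. Writing $H$ for entropy, we obtain
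$$\mathbf EH(\pi)=\mathbf E\log\frac{\mu_K(z)}{\mu_{K+n}(z)}\ge bn,\qquad\mathbf Q(\pi(z)\le y)\le t^{n+1}y.\tag{6}$$

Let the weight $w(B')$ of a basis $B'$ of $L_i$ be the product of the masses of its points. The conditioning event depends on $B_i$ only through $L_i$. So, given $N$ and $L_i$, the basis $B_i$ is distributed proportionally to weight. Hence, for any family $\mathcal B$ of bases determined by $N$ and $L_i$,
$$\mathbf Q\big(w(B')\ge y\,w(B_i)\text{ for some }B'\in\mathcal B\big)\le C_n\,y^{-1}\mathbf Q(B_i\in\mathcal B),\tag{7}$$
where $C_n$ bounds the number of bases of $L_i$.

Call a basis *bad* if it has a subset $I$ such that $N/I$ is not $\varepsilon_0$-tight. By exchangeability and (5), $\mathbf Q(B_i\text{ is bad})\to0$. Let $\rho$ and $\rho'$ be the maxima of $w(B')/w(B)$ over all bases and over all bad bases of $L$, respectively, with $\rho'=0$ if none is bad. By (7), $\rho$ is bounded in probability and $\rho'\to0$ in probability.

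*Step 3: passing to a limit.* Consider the following data: the matroid $L$ with its ordered basis $B$, the vector $\pi$, the numbers $\rho$ and $\rho'$, and the ratios $\mu_{K+n}(e)/\mu_{K+n}(z)$ for $e\in L$. Allowing the value $\infty$, they lie in a fixed compact metric space. By passing to a subsequence and using Skorokhod's representation theorem, we may assume that they converge almost surely. In the limit, $\pi(z)>0$, $\rho<\infty$ and $\rho'=0$.

Call a point *light*, *medium* or *heavy* according as its limiting ratio is zero, positive and finite, or infinite. Every point in the support of the limit of $\pi$ is medium. So, by (6), the logarithm of the number of medium points has expectation at least $bn$.

For every $i$ we have $\mu_{K+n}(z_i)\le\mu_K(z)=\mu_{K+n}(z)/\pi(z)$. Thus a heavy $s_{K+j}$ eventually has strictly greater mass in $N$ than all of $z_1,\dots,z_m$. By exchangeability and Fatou's lemma, $s_{K+j}$ is heavy with probability at most $1/(m+1)$.

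Let $B^+$ be the set of heavy members of $B$, and let $R$ be the restriction of $L/B^+$ to the medium points. By (K), there are at most $t^{|B^+|+1}\mathrm{pt}(R)$ medium points. Therefore
$$\mathbf E\log\mathrm{pt}(R)\ge bn-\Big(\frac n{m+1}+1\Big)\log t\ge\frac{bn}2.$$
So, with positive probability, there is an independent set $I$ of $R$ such that $R/I$ has a rank-$n_0$ projective geometry restriction.

Since $\rho<\infty$, no medium point can be exchanged for a light member of $B$. Hence the medium members of $B$ form a basis of $R$. Replacing them by any other basis of $R$ gives a basis $B'$ of $L$ for which $w(B')/w(B)$ has a positive limit. Since $\rho'=0$, no such $B'$ is bad, far enough along the sequence. Then $N/(B^+\cup I)$ contradicts Proposition 8. ∎

## 6. Changing the measure

We next show that samples from a second measure cannot increase $d$ exponentially while preserving near-equality.

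**Proposition 10.** *Let $M$ be an extremal sequence, write $d=d(M)$, and let $\sigma$ be a second probability measure on each $M$. Put*
$$P_i=\mathbf E_{T\sim\sigma^i}P(M/T),\qquad D_i=\mathbf E_{T\sim\sigma^i}d(M/T).$$
*There is no constant $f>1$ such that, for every fixed $i\ge0$,*
$$P_i\ge\beta+\kappa D_i-o(d)\qquad\text{and}\qquad D_{i+1}\ge fD_i-o(d).\tag{8}$$

*Proof.* Suppose (8) holds. We construct a diffuse extremal sequence. Fix a large $K$, and let $M_K^\sigma$ be $M_K$ with its measure replaced by $\sigma$. Then
$$\mathbf EP(M_K^\sigma)=P_K,\qquad\mathbf Ed(M_K^\sigma)=D_{K-k}.$$
By (3), $D_i=O(d)$ for each fixed $i$.

*Step 1: tightness.* Let $N$ be a matroid of rank $j\ge K$ that is not wild. Put
$$p_i=\mathbf E_{T\sim\sigma^i}P(N/T),\qquad y=\lambda_{j-1}-p_0.$$
By (PWW), $y\ge0$ and $p_1\le p_0+y$. We claim that
$$p_K\le\lambda_{j-1}+CKy.\tag{9}$$
This is trivial if $Ky\ge\beta/2$. Otherwise $p_0\ge\beta/2$, and (BH) gives $p_K\le p_0(1+y/p_0)^K\le p_0+2Ky$. Inequality (9) also holds for void $N$.

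Stop $M_r,\dots,M_K$ at the first level $j$ at which $M_j$ is not wild, and let $\mathcal A$ be the event that there is such a level. By (2), $\mathbf E[\lambda_{j-1}-\beta;\mathcal A]\le Cd$. By optional stopping, (2) and (4),
$$\mathbf E[\beta-P(M_j);\mathcal A]=\beta-P(M)+\mathbf E[P(M_K)-\beta;\ M_K\text{ wild}]\le Cd.$$
So $\mathbf E[y;\mathcal A]\le Cd$, where $y$ is computed for $N=M_j$. Optional stopping for $p_K$, with (9), now gives
$$P_K-\beta\le CKd+\mathbf E[P(M_K^\sigma)-\beta;\ M_K\text{ wild}].$$
Combining this with (2) and (8), we obtain
$$\begin{aligned}\mathbf E[\Delta(M_K^\sigma);\ M_K\text{ wild}]&\le CKd+\kappa_KD_{K-k}-\kappa D_K+o(d)\\&\le\big(CKf^{k-K}+\eta_K+o(1)\big)D_{K-k}.\end{aligned}\tag{10}$$

*Step 2: small points.* Let $k+2\le j\le K$, and let $N=M/T$ with $T\sim\sigma^{K-j}$, carrying the measure $\mu$. By (4) and (8), $\mathbf E[\Delta(N);\ N\text{ not void}]=o(d)$.

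Let $X\sim\sigma^2$. Whenever $N_j$ is not void,
$$P(N_j/X)-\beta\le Cjq^{-j}+d(N_j/X)-\beta\,\mathbf 1_{X\text{ dependent in }N_j}.$$
Apply Lemma 6 to $N$ and $X$ with $J=\tau=j$, use (2), and average over $T$ and $X$. This gives
$$P_{K-j+2}-\beta\le CD_{K-j}+D_{K-j+2}+o(d)-\beta\,\mathbf P(N_j\text{ wild},\ X\text{ dependent in }N_j).$$
By (8), for a constant $C'$ depending only on $t$ and $f$,
$$\mathbf P(N_j\text{ wild},\ X\text{ dependent in }N_j)\le\big(C'f^{-j}+o(1)\big)D_{K-k}.\tag{11}$$

*Step 3: a diffuse sequence.* Reweight the law of $M_K$ by $d(M_K^\sigma)/D_{K-k}$, and let $\mathbf Q^\sigma$ be the conditioned law associated with $M_K^\sigma$. By (10), the mean of $\Delta(M_K^\sigma)/d(M_K^\sigma)$ is at most $CKf^{k-K}+\eta_K+o(1)$.

Before reweighting and conditioning, the level-$j$ contraction of $M_K^\sigma$ has the same law as the matroid $N_j$ of Step 2. So (11) and Markov's inequality show that
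$$\sum_{j=k+2}^Kf^{j/3}\,\mathbf Q^\sigma\big(\sigma_j(s_j)>f^{-j/3}\big)$$
has mean at most $C'\sum_jf^{-j/3}+o(1)$.

Choose an outcome for which both quantities are at most three times their means. Letting $K\to\infty$ slowly gives a diffuse extremal sequence, contrary to Proposition 9. ∎

## 7. Every extremal sequence is diffuse

If $\{s,z,z'\}$ is a triangle, meaning a three-element circuit, then contracting $s$ merges the points of $z$ and $z'$. We find triangles in which $z$ and $z'$ behave alike under further random contraction. Contracting $s$ then, in effect, doubles the mass of the point of $z$. Unless ordinary samples do the same, such elements $s$ will violate Proposition 10.

**Proposition 11.** *Every extremal sequence is diffuse.*

*Proof.* An extremal sequence consists of wild matroids, so $t\ne q$ and $q\ge5$. Fix $J$ large enough for Lemma 5(b), and put $\theta=2^{-J}$.

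**Test functions.** For $0\le l\le J$, a tuple $S$ and an element $z$, define
$$\psi_l(S,z)=\begin{cases}\min\big(1,\ 2^l(\mu(\mathrm{cl}(Sz)\setminus\mathrm{cl}\,S)-\theta)_+\big)&\text{if }Sz\text{ is independent},\\ \mathbf 1_{\mu(\mathrm{cl}(Sz))>\theta}&\text{otherwise.}\end{cases}$$
Let $\Phi_l(U,z)$ be the expectation of $\psi_l(S,z)$, where $S$ is obtained by extending $U$ to level $J+l+1$ with samples from $\mu$. Write $d(U)=d(M/U)$. By Lemma 5(b),
$$\mathbf E_{z\sim\mu}\Phi_l(\varnothing,z)\le C2^l(\eta_J+o(1))\,d(M).\tag{12}$$

Suppose $\{s,z,z'\}$ is a triangle of $M/U$ and $U'$ extends $U$. We claim that
$$\Phi_{l+1}(U',z)+\Phi_{l+1}(U',z')\le2\Phi_l(U's,z).\tag{13}$$
It suffices to check that $\psi_{l+1}(S,z)+\psi_{l+1}(S,z')\le2\psi_l(Ss,z)$ for every $S$ extending $U$.

* If $Ssz$ is independent, then $z$ and $z'$ lie in distinct points of $M/S$. Both points are contained in the point of $z$ in $M/Ss$, and the inequality follows.
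* If $Ssz$ is dependent, the right side is $2$ unless $\mu(\mathrm{cl}(Ssz))\le\theta$. In that case the left side is $0$.

**A limit.** Put $\Sigma(U,z)=d(U)+\sum_l\Phi_l(U,z)$. Let $\mathbf W$ be the measure on pairs $(U_{2J+1},z)$ with density $\Sigma/d(M)$ relative to $\mathbf P\times\mu$. Its total mass is at least $1$, and is bounded along the sequence by (12). For $j\ge2J+1$ put
$$Y_j=\frac{(d,\Phi_0,\dots,\Phi_J)}{\Sigma}\,(U_j,z).$$
These vectors lie in a simplex and satisfy $Y_{j+1}=\mathbf E_{\mathbf W}[Y_j\mid U_{j+1},z]$.

Pass to a subsequence along which all their finite-dimensional distributions converge. The limit is a bounded reverse martingale. As $j\to\infty$, it therefore converges almost everywhere and in $L^1$ to a vector $Y=(v,v_0,\dots,v_J)$. By (12), $\int v_0\le C\eta_J$.

**Claim.** *Almost everywhere on $\{v>0\}$ we have $v_J\le\dots\le v_0$.*

We first deduce the proposition from the claim. Let $\mathcal A$ be the event that $z$ is a non-loop of $M_{2J+1}$ with $\mu_{2J+1}(z)\ge2\theta$. At level $2J+1$ we have $d\,\mathbf 1_{\mathcal A}\le\min(d,\Phi_J)$. By Jensen's inequality, the expectation of $\min(d,\Phi_J)$ is nondecreasing in the level. Hence
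$$\limsup\,(\mathbf Q\times\mu)(\mathcal A)\le\int\min(v,v_J)\le\int v_0\le C\eta_J.$$
When $M_{2J+1}$ is $1$-tight, $s_{2J+1}$ has conditional density at most $C$. So, by (5),
$$\limsup\,\mathbf Q\big(\mu_{2J+1}(s_{2J+1})\ge2^{1-J}\big)\le C\eta_J.$$
We could have started from any subsequence, so this bound holds along the original sequence. Letting $J\to\infty$ shows that the sequence is diffuse, with $\gamma=2^{-1/3}$.

**Proof of the claim.** Suppose it fails. Then there are $l$ and $u>u'>0$ such that $Y$ lies with positive measure in the open set
$$O=\{v_{l+1}>uv,\ v_l<u'v\}.$$
Put $c_0=\frac13\int v\,\mathbf 1_O(Y)>0$.

Let $\varepsilon>0$ be small. Choose levels $j_1<j_2<j_3$, each sufficiently large in terms of $\varepsilon$ and the preceding choices. Then take $M$ sufficiently far along the sequence. The constants $c_1,c_2$ below depend only on $t$ and $c_0$.

*Step 1: stable elements.* Put
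$$\chi=(ud-\Phi_{l+1})_++(\Phi_l-u'd)_+.$$
For $U$ of level at least $j_1$, let $\mathrm{err}(U,z)$ be the expectation of $\chi(U',z)$, where $U'$ extends $U$ to level $j_1$ by samples from $\mu$. Call $z$ *stable for $U$* if $M/U$ is $\varepsilon$-tight and $\mathrm{err}(U,z)\le\varepsilon d(U)$.

Since $O$ is open, $(\mathbf Q\times\mu)(Y_{j_3}\in O)\ge2c_0$. At level $j_1$, the ratio $\chi/\Sigma$ is a fixed Lipschitz function of $Y_{j_1}$ that vanishes on $O$. Also $\int|Y_{j_1}-Y_{j_3}|\,d\mathbf W$ can be made as small as we like by our choices. So we may assume that
$$\mathbf E_{\mathbf P\times\mu}\big[\mathrm{err}(U_{j_3},z);\ Y_{j_3}\in O\big]\le\tfrac12\varepsilon c_0\,d(M).$$

Under $\mathbf P\times\mu$, the process $\mathrm{err}(U_j,z)$ is a nonnegative martingale as $j$ decreases from $j_3$ to $j_1$. Stop it when it first exceeds $\varepsilon d(U_j)$. By optional stopping, the $(\mathbf Q\times\mu)$-probability that this happens and $Y_{j_3}\in O$ is at most $c_0/2$. Together with (5), this gives
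$$(\mathbf Q\times\mu)\big(z\text{ is stable for every }U_j\text{ with }j_1\le j\le j_3\big)\ge c_0.\tag{14}$$

*Step 2: many triangles.* For $z$ stable for $U$, let $\Gamma(U,z)$ be the set of $s$ such that $\{s,z,z'\}$ is a triangle of $M/U$ for some $z'$ stable for $U$. Let $g_j$ be the maximum of $\mu(\Gamma(U,z))$ over all stable pairs at level $j$.

An $\varepsilon$-tight matroid of rank $j$ has $P\ge\beta/2$. So its set of loops, and each of its points, has mass at most $C/j$.

Let $X$ be the random set of non-loops of $M_{j_2}$ that are stable at all the levels in (14). Then $\mathbf E_{\mathbf Q}\mu(X)\ge c_0/2$. For $j_2\le j\le j_3$ put
$$H_j=\sum_e\mu(X\cap e)\log\frac1{\mu(X\cap e)},$$
where the sum is over the points of $M_j$. Then $H_{j_3}\ge\mu(X)\log(j_3/C)$ and $H_{j_2}\le1+\log[j_2]$.

Each point of $M_{j-1}$ is a union of at most $t$ points of $M_j$. If $X$ meets two of these, then every $z\in X$ in the union has $s_j\in\Gamma(U_j,z)$. Hence
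$$H_j-H_{j-1}\le(\log t)\,\mu\{z\text{ stable for }U_j:\ s_j\in\Gamma(U_j,z)\}.$$
Since $s_j$ has conditional density at most $C$ when $M_j$ is tight, the right side has $\mathbf Q$-expectation at most $Cg_j$. Summing over $j$ gives
$$\tfrac12c_0\log(j_3/C)-1-\log[j_2]\le C\sum_{j_2<j\le j_3}g_j.$$
As $j_3$ is large, there are $j>j_2$, a tuple $U$ of level $j$, and an element $z$ stable for $U$, such that $\mu(\Gamma(U,z))\ge c_1/j$.

*Step 3: splitting the measure.* Fix these $j,U,z$. Put $N=M/U$ and $\delta=d(N)$, and let $\sigma$ be $\mu$ conditioned on $\Gamma(U,z)$. As $\varepsilon\to0$, the matroids $N$ form an extremal sequence. From now on $o(\cdot)$ refers to this limit.

Take a small constant $c_2\le c_1$ and put $\alpha=c_2/j$. Then
$$\mu=(1-\alpha)\mu'+\alpha\sigma$$
for a probability measure $\mu'$. Define $P_i$ and $D_i$ as in Proposition 10, for the matroid $N$ with measure $\mu'$ and second measure $\sigma$. With $b_h(i)=\binom hi\alpha^i(1-\alpha)^{h-i}$, we have
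$$P(N)=\sum_ib_j(i)P_i,\qquad\delta=\sum_ib_{j-k}(i)D_i.\tag{15}$$
Here $P(N)$ and $\delta$ are computed with $\mu$. By (3), if $c_2$ is small enough,
$$\sum_ii\,b_{j-k}(i)D_i=(j-k)\alpha\,\mathbf E_{s\sim\sigma}d(N/s)\le\delta/2.\tag{16}$$
Hence $D_0\ge\delta/2$. Also, (15) gives $D_i=O(\delta)$ for each fixed $i$.

We use three elementary estimates:

* $b_j(i)\le(1+Ci/j)\,b_{j-k}(i)$ for $i\le j/2$;
* $\sum_ib_j(i)q^i\le C$;
* $\sum_{i>j/2}b_j(i)\le2^j\alpha^{j/2}\le q^{-j}$.

Together with (4), (15) and (16), they give
$$\sum_{i\le j/2}b_j(i)\big(\lambda_{j-i}+\kappa_{j-i}D_i-P_i\big)\le\beta+Cjq^{-j}+(\kappa+o(1))\delta-P(N)=o(\delta).$$
Every summand is nonnegative, and $b_j(i)$ is bounded away from $0$ for each fixed $i$. So the matroids $N$ with measure $\mu'$ form an extremal sequence, and the first inequality of (8) holds.

*Step 4: growth of $D_i$.* Let $U^{(i)}$ extend $U$ to level $j_1$ by $i$ samples from $\sigma$ and $j-j_1-i$ samples from $\mu'$. For each fixed $i$,
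$$\mathbf Ed(U^{(i)})=\sum_hb_{j_1-k}(h)D_{i+h}=D_i+o(\delta).$$
Indeed, by (15), for $i\le j_1$ the error is at most $\delta/j$ times a constant depending only on $t$, $j_1$ and $c_2$, and $j>j_2$ is large in terms of these.

For every $y$ stable for $U$,
$$b_{j-j_1}(i)\,\mathbf E\chi(U^{(i)},y)\le\mathrm{err}(U,y)\le\varepsilon\delta.$$
So, for each fixed $i$ and uniformly in such $y$,
$$\mathbf E\Phi_{l+1}(U^{(i)},y)\ge uD_i-o(\delta),\qquad\mathbf E\Phi_l(U^{(i)},y)\le u'D_i+o(\delta).$$

Each $s\in\Gamma(U,z)$ forms a triangle with $z$ and a stable element. Apply (13) and average over $s\sim\sigma$. Up to order, $U^{(i)}s$ is distributed as $U^{(i+1)}$ followed by one more sample from $\mu'$, and $\mu'\le\mu/(1-\alpha)$. Therefore
$$uD_i-o(\delta)\le\mathbf E\Phi_l(U^{(i)}s,z)\le\frac{\mathbf E\Phi_l(U^{(i+1)},z)}{1-\alpha}\le u'D_{i+1}+o(\delta).$$
This is the second inequality of (8), with $f=u/u'>1$. It contradicts Proposition 10, and the claim follows. ∎

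## 8. Proof of Theorem 1

By Propositions 9 and 11, there is no extremal sequence. If $\kappa_r>0$, then by the minimality of $\kappa_r$ some rank-$r$ matroid is $(1/r)$-tight. So $\kappa_r=0$ for all large $r$, which is the inequality in Theorem 1.

Now take $r$ with $\kappa_{r-1}=0$, and suppose $P(M)=\lambda_r$. Let the loops have mass $x$, and let the points have masses $(1-x)a_1,\dots,(1-x)a_N$. Applying (1) to $M_{r-1}$ gives
$$P(M)\le\lambda_r(1-x)^r\sum_ia_i\Big(\frac{1-a_i}{1-1/[r]}\Big)^{r-1}.$$
By Lemma 4, equality forces $x=0$, $N=[r]$ and $a_i=1/[r]$ for all $i$. By (GN), $\mathrm{si}(M)\cong\mathrm{PG}(r-1,q)$. Conversely, such a matroid and measure attain $\lambda_r$. ∎

## References

[1] J. van der Pol, Z. Walsh and M. C. Wigal, *Turán densities for matroid basis hypergraphs*, arXiv:2502.03673.

[2] D. Ellis, M.-R. Ivan and I. Leader, *Turán densities for daisies and hypercubes*, Bull. London Math. Soc. 56 (2024).

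[3] J. P. S. Kung, *Extremal matroid theory*, in Graph Structure Theory, Contemp. Math. 147, Amer. Math. Soc., 1993, 21–61.

[4] J. Geelen and P. Nelson, *The number of points in a matroid with no n-point line as a minor*, J. Combin. Theory Ser. B 100 (2010), 625–630; arXiv:1105.4163.

[5] J. Geelen and K. Kabell, *Projective geometries in dense matroids*, J. Combin. Theory Ser. B 99 (2009), 1–8.

[6] P. Brändén and J. Huh, *Lorentzian polynomials*, Ann. of Math. 192 (2020), 821–891.

[7] M. Pejić, *A note on Turán densities of daisies and hypergraph products*, arXiv:2611.25244.
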